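\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\PG{{\mathrm{PG}}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\one{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Menon-Hadamard difference sets]{Elementary proofs of the generalized
constructions of Menon-Hadamard difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menon-Hadamard difference sets in groups of order $4q^4$ can be built from a
spread and four projective sets of type Q in $\PG(3,q)$. Momihara and Xiang gave
two families of such sets for every odd prime power $q$. The first extends a
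construction of Chen. The second, which is the subject of their main theorem,
extends examples of Wilson and Xiang, and its proof uses Gauss sums, the
Davenport-Hasse product formula and a five-class association scheme. We prove
both results in full by one short argument, which counts the lines in a plane
and then reduces modulo $4$. The second family is obtained from the same
construction as the first by the change of coordinates $(x,y)\mapsto(x^q,y)$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Menon-Hadamard difference set} in an abelian group $G$ of order $4n^2$ is
a subset $D$ of size $2n^2-n$ such that every nonzero element of $G$ is a
difference of two elements of $D$ in exactly $n^2-n$ ways. Such a set gives a
regular Hadamard matrix of order $4n^2$, and one would like to know which groups
contain one.

We recall what is relevant here when $n$ is odd. Turyn's product
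theorem~\cite{T84} directs attention to the case where $n$ is a prime power.
McFarland~\cite{Mc89} excluded all primes $n>3$. Xia~\cite{X92} then found
examples with $n=p^2$ for all primes $p\equiv3\pmod 4$, and his proof was
shortened by Xiang and Chen~\cite{XC96}. After van Eupen and
Tonchev~\cite{ET97} had settled the case $p=5$, Wilson and Xiang~\cite{WX97}
showed that for $n=q^2$ it is enough to partition $\PG(3,q)$ into four sets of
type Q in a way adapted to a spread (see Subsection~\ref{subsec:Q}). Working in
$\F_{q^2}\times\F_{q^2}$, with $\omega$ primitive in $\F_{q^2}$, they found such
sets for $q=5,13,17$, invariant under
\[
T':(u,v)\mapsto(\omega^2u,\omega^{-2}v).
\]
Chen~\cite{Ch97} found suitable sets for all odd $q$, invariant instead under
multiplication by $\omega^2$. Momihara and Xiang~\cite{MX} generalized Chen's
construction, and they also answered the question left open in
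\cite[Section~5]{WX97} as follows.

\begin{theorem}[\cite{MX}]\label{thm:intro}
For every odd prime power $q$, there is a partition of $\PG(3,q)$ into four
$T'$-invariant sets of type Q which is adapted to a spread.
\end{theorem}

Their main theorem \cite[Theorem~4.1]{MX} describes the sets explicitly. Its
proof, the only one known to us, computes their additive character values. It
needs the quadratic and semi-primitive Gauss sums, the Davenport-Hasse product
formula, and ten properties of a five-class association scheme and its dual.

The purpose of this paper is to prove both constructions of \cite{MX} without
these tools. We describe the four sets as the common level sets of two functions
$g_0,g_1$ with values $\pm1$. Each of $g_0$, $g_1$ and $g_0g_1$ is a signed sum
of lines, so its sum over a plane can be read off, and a congruence modulo $4$
then shows that the sets are of type Q. This is done in
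Section~\ref{sec:Chen}, and it gives \cite[Theorem~3.2 and Corollary~3.8]{MX}. In
Section~\ref{sec:WX}, a change of coordinates turns a special case into
\cite[Theorem~4.1 and Corollary~4.8]{MX}, and hence proves
Theorem~\ref{thm:intro}. The proofs use only basic facts about finite fields and
projective spaces.

The sets themselves are due to the authors named above. Our functions are
modelled on the sets of \cite{Ch97} and \cite[Section~3]{MX}, and the sums
$U_1,U_2,U_3$ of \cite[Section~3]{MX} play a role similar to that of
$g_0,g_1,g_0g_1$. Lemma~\ref{lem:lines} is the count behind the partial spread
construction of partial difference sets (see \cite{Ma94}). Paley type partial
difference sets are used together with the building blocks of Menon-Hadamard
difference sets in \cite{P10,LM}, and Lemma~\ref{lem:mod4} is a converse to a
special case of van Dam's theorem on strongly regular
decompositions~\cite{vD03}. What we add is the argument by lines and
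divisibility, and the observation that the two families of \cite{MX} come from
one construction.

\section{Preliminaries}

Throughout, $q$ is an odd prime power, $\omega$ is a primitive element of
$\F_{q^2}$, and $\Tr(x)=x+x^q$ for $x\in\F_{q^2}$. Put $\theta=\omega^{(q+1)/2}$.
Since $\theta^q=-\theta$, the kernel of $\Tr$ is $\theta\F_q$.

The points, lines and planes of $\PG(3,q)$ are the $\F_q$-subspaces of
$\F_{q^2}\times\F_{q^2}$ of dimensions $1$, $2$ and $3$. We write $\cP$ for the
set of points, and regard lines and planes as subsets of $\cP$. Sets of nonzero
vectors, and functions on nonzero vectors, that are invariant under $\F_q^\ast$
are identified with subsets of $\cP$ and functions on $\cP$.

\subsection{Sign functions on $\PG(3,q)$}
For $S\subseteq\cP$ and $g:\cP\to\Z$, let $\one_S$ be the indicator function of
$S$ and let $g(S)=\sum_{P\in S}g(P)$. We say that $g:\cP\to\{\pm1\}$ is of
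{\it Paley type} if
\[
g(\cP)=0\quad\text{and}\quad g(\Pi)\in\{q,-q\}\ \text{ for every plane }\Pi.
\]
We will check this property with the next lemma.

\begin{lemma}\label{lem:lines}
Suppose that $g:\cP\to\{\pm1\}$ equals $\sum_Lw_L\one_L$, where $L$ runs over a
family of lines and the $w_L$ are integer weights with sum $0$. If
$\sum_{L\subseteq\Pi}w_L=\pm1$ for every plane $\Pi$, then $g$ is of Paley type.
\end{lemma}

\begin{proof}
We have $g(\cP)=(q+1)\sum_Lw_L=0$. A line meets $\Pi$ in $q+1$ points if it lies
in $\Pi$, and in one point otherwise. Hence
$g(\Pi)=\sum_Lw_L+q\sum_{L\subseteq\Pi}w_L=\pm q$.
\end{proof}

\subsection{Projective sets of type Q}\label{subsec:Q}
A set $C\subseteq\cP$ is of {\it type Q} if $|C|=|\cP|/4$ and every plane meets
$C$ in $(q-1)^2/4$ or $(q+1)^2/4$ points.

\begin{lemma}\label{lem:mod4}
If $g_0$, $g_1$ and $g_0g_1$ are of Paley type, then for all
$e_0,e_1\in\{\pm1\}$ the set $C=\{P\in\cP\,|\,g_0(P)=e_0,\ g_1(P)=e_1\}$ is of
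type Q.
\end{lemma}

\begin{proof}
We have $4\cdot\one_C=1+e_0g_0+e_1g_1+e_0e_1g_0g_1$. Summing over $\cP$ gives
$4|C|=|\cP|$. Summing over a plane $\Pi$ gives
\[
4|C\cap\Pi|=q^2+q+1+qe=(q+1)^2+q(e-1)
\]
for some $e\in\{\pm1,\pm3\}$. As $q$ is odd, this forces $e\equiv1\pmod4$. So
$e=1$ or $-3$, and $4|C\cap\Pi|=(q+1)^2$ or $(q-1)^2$.
\end{proof}

A {\it spread} is a set of $q^2+1$ lines that partition $\cP$. Every plane
contains exactly one line of a spread, because a plane containing $r$ of them has
$q^2+1+qr$ points. We call a partition $(C_0,C_1,C_2,C_3)$ of $\cP$ {\it adapted}
to a spread if each of $C_0\cup C_2$ and $C_1\cup C_3$ is a union of $(q^2+1)/2$
lines of the spread. The following result converts the partitions constructed
below into difference sets. It is not used in any of our proofs.

\begin{theorem}[Wilson and Xiang \cite{WX97}]\label{thm:WX}
If $\PG(3,q)$ has a partition into four sets of type Q adapted to a spread, then
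$H\times(\F_q^4,+)$ contains a Menon-Hadamard difference set for each group $H$
of order $4$.
\end{theorem}

\section{A geometric version of Chen's construction}\label{sec:Chen}

The construction depends on the following data.
\begin{itemize}
\item[(a)] A function $d:\F_{q^2}^\ast\to\{\pm1\}$, constant on the cosets of
$\F_q^\ast$, and an element $\gamma\in\F_{q^2}^\ast$ with $d(\gamma x)=-d(x)$ for
all $x$.
\item[(b)] Two functions $f_0,f_1:\F_q\to\{\pm1\}$ whose sums
$\sigma_i=\sum_{k\in\F_q}f_i(k)$ belong to $\{\pm1\}$.
\end{itemize}
By (a), $\gamma\notin\F_q$, and $d$ takes each sign on half of the cosets of
$\F_q^\ast$. For $i=0,1$, define $g_i:\cP\to\{\pm1\}$ by
\begin{equation}\label{eq:g}
g_i(x,y)=
\begin{cases}
d(x)\,f_i\big(\Tr(\gamma^iy/x)\big),&\text{if $x\neq0$,}\\
\sigma_i\,d(\gamma^iy/\theta),&\text{if $x=0$.}
\end{cases}
\end{equation}
Let $C_0,C_1,C_2,C_3$ be the sets on which $(g_0,g_1)$ equals $(1,1)$, $(1,-1)$,
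$(-1,-1)$, $(-1,1)$, respectively. Let $\cK$ be the spread formed by
\[
K_y=\{(x,xy)\,|\,x\in\F_{q^2}\}\quad(y\in\F_{q^2}),\qquad
K_\infty=\{0\}\times\F_{q^2}.
\]

\begin{theorem}\label{thm:general}
The sets $C_0,C_1,C_2,C_3$ are of type Q, and they form a partition adapted to
$\cK$.
\end{theorem}

The proof consists of writing $g_0$, $g_1$ and $g_0g_1$ as signed sums of lines.
For $g_0$ and $g_1$ we use the lines of a parabolic linear congruence (see
\cite{H85}), with its axis $K_\infty$ removed.

\begin{lemma}\label{lem:gi}
The functions $g_0$ and $g_1$ are of Paley type.
\end{lemma}

\begin{proof}
Fix $i$, and let $z$ run over coset representatives of $\F_q^\ast$ in
$\F_{q^2}^\ast$. The planes through $K_\infty$ are the
$\Pi_z=\F_qz\times\F_{q^2}$, and the points of $K_\infty$ are the
$P_z=\langle(0,\theta z/\gamma^i)\rangle$. The $q$ lines of $\Pi_z$ through $P_z$
other than $K_\infty$ are
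\[
L_{z,k}=\{(\lambda z,y)\,|\,\lambda\in\F_q,\ \Tr(\gamma^iy/z)=\lambda k\},
\qquad k\in\F_q.
\]
We have
\[
g_i=\sum_{z}\sum_{k\in\F_q}d(z)f_i(k)\,\one_{L_{z,k}},
\]
since both sides equal $d(z)f_i(\Tr(\gamma^iy/z))$ at the point
$\langle(z,y)\rangle$, and both equal $\sigma_id(z)$ at $P_z$. The weights have
sum $\sigma_i\sum_zd(z)=0$.

The lines of this family in the plane $\Pi_z$ are the $L_{z,k}$, $k\in\F_q$, and
their total weight is $\sigma_id(z)=\pm1$. A plane $\Pi$ not containing $K_\infty$
meets $K_\infty$ in a single point $P_z$. A line of the family lying in $\Pi$
must pass through $P_z$, and so must lie in $\Pi_z$. Thus $\Pi$ contains exactly
one line of the family, namely $\Pi\cap\Pi_z$, and its weight is $\pm1$. Now apply
Lemma~\ref{lem:lines}.
\end{proof}

\begin{lemma}\label{lem:product}
The function $g_0g_1$ equals $1$ on half of the lines of $\cK$ and $-1$ on the
other half. It is of Paley type.
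\end{lemma}

\begin{proof}
By \eqref{eq:g} and (a), $g_0g_1$ has the constant value
$f_0(\Tr(y))f_1(\Tr(\gamma y))$ on $K_y$ and the constant value
$-\sigma_0\sigma_1$ on $K_\infty$. The linear map
$y\mapsto(\Tr(y),\Tr(\gamma y))$ has kernel
$\theta\F_q\cap\gamma^{-1}\theta\F_q=\{0\}$, so it is a bijection from $\F_{q^2}$
to $\F_q\times\F_q$. The $q^2+1$ constants therefore have sum
$\sigma_0\sigma_1-\sigma_0\sigma_1=0$. Since each plane contains exactly one line
of $\cK$, Lemma~\ref{lem:lines} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The four sets are of type Q by Lemmas~\ref{lem:mod4}, \ref{lem:gi} and
\ref{lem:product}. Since $C_0\cup C_2$ is the set where $g_0g_1=1$, the partition
is adapted to $\cK$ by Lemma~\ref{lem:product}.
\end{proof}

We now recover the first family of Momihara and Xiang; this is not needed in
Section~\ref{sec:WX}. Let $m$ be a positive integer with $2m\,|\,(q+1)$. Let
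$D_0$ be a union of $m$ cosets of $\langle\omega^{2m}\rangle$ in $\F_{q^2}^\ast$
that is disjoint from $D_1=\omega^mD_0$. Put $\epsilon=1$ if $(q+1)/(2m)$ is
even, and $\epsilon=0$ otherwise.\footnote{In \cite{MX} one writes
$q=p^{\ell t}$, with $p$ prime and $\ell\geq1$ least such that
$2m\,|\,(p^\ell+1)$, and $\epsilon=1$ means that $t$ is odd and
$(p^\ell+1)/(2m)$ is even. The definitions agree: if $t$ is odd then
$(q+1)/(p^\ell+1)$ is odd, and if $t$ is even then $(q+1)/2$ is odd.}
For $T_0,T_1\subseteq\F_q$, let
$S_i=\{y\in\F_{q^2}\,|\,\Tr(\omega^{mi}y)\in T_i\}$ and
\begin{align*}
E(T_0,T_1)={}&\{(x,xy)\,|\,x\in D_0,\ y\in S_0\setminus S_1\}\\
&\cup\{(x,xy)\,|\,x\in D_1,\ y\in S_1\setminus S_0\}.
\end{align*}

\begin{corollary}[{\cite[Theorem~3.2 and Corollary~3.8]{MX}}]\label{cor:Chen}
Let $|T_0|=|T_1|=(q-1)/2$, and put
\[
E_0=E(T_0,T_1)\cup(\{0\}\times D_\epsilon),\qquad E_1=E(T_0,\F_q\setminus T_1).
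\]
Then $(E_0,E_1,\omega^mE_0,\omega^mE_1)$ is a partition into sets of type Q
adapted to $\cK$.
\end{corollary}

\begin{proof}
Take $\gamma=\omega^m$, and $d=(-1)^j$ on $D_j$. Condition (a) holds because
$\F_q^\ast=\langle\omega^{q+1}\rangle\subseteq\langle\omega^{2m}\rangle$. Let
$f_0=1$ exactly on $T_0$, and $f_1=-1$ exactly on $T_1$, so that $\sigma_0=-1$ and
$\sigma_1=1$. Outside $K_\infty$, the sets $C_0$ and $C_1$ are $E(T_0,T_1)$ and
$E(T_0,\F_q\setminus T_1)$ by \eqref{eq:g}. On $K_\infty$ we have
$g_0(0,y)=g_1(0,y)=-d(y/\theta)$. This equals $1$ exactly when $y\in\theta D_1$,
and $\theta D_1=D_\epsilon$ because $\theta=\gamma^{(q+1)/(2m)}$. So $C_0=E_0$ and
$C_1=E_1$. Multiplying a vector by $\gamma$ negates both $g_0$ and $g_1$, so
$C_2=\gamma C_0$ and $C_3=\gamma C_1$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\section{The generalized Wilson-Xiang sets}\label{sec:WX}

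\subsection{The Setting}
Let $\eta$ and $\rho$ be the quadratic characters of $\F_q^\ast$ and
$\F_{q^2}^\ast$. Since $\omega^{q+1}$ generates $\F_q^\ast$, we have
$\rho(u)=\eta(u^{q+1})$, and $\rho=1$ on $\F_q^\ast$. Put $\tau=0$ if
$q\equiv3\pmod4$ and $\tau=1$ if $q\equiv1\pmod4$, so that
$\rho(\theta)=(-1)^{(q+1)/2}=(-1)^\tau$.

Fix an odd $c\in\Z_{2q+2}$. As in \cite{MX}, define the following subsets of
$\Z_{2q+2}$:
\begin{gather*}
I_1=\{j\,|\,\Tr(\omega^j)=0\}=\{\tfrac{q+1}{2},\tfrac{3(q+1)}{2}\},\\
I_2=\{j\,|\,\Tr(\omega^j)\text{ is a nonzero square in }\F_q\},\qquad
J_1=I_1-c,\quad J_2=I_2-c,\\
X_{1,c}=(I_1\cap J_2)\cup(I_2\cap J_1),\qquad X_{3,c}=I_2\cap J_2.
\end{gather*}
The elements of $I_1$ have the parity of $\tau$ and those of $J_1$ have the
opposite parity, so $I_1\cap J_1=\emptyset$. Adding $q+1$ to $j$ interchanges the
two elements of $I_1$, and also those of $J_1$, while it multiplies
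$\Tr(\omega^j)$ and $\Tr(\omega^{j+c})$ by a nonsquare of $\F_q$. Hence there are
$\alpha,\beta$ with
\begin{equation}\label{eq:alphabeta}
I_1\cap J_2=\{\beta\},\qquad I_2\cap J_1=\{\alpha\},\qquad
(-1)^\beta=-(-1)^\alpha=(-1)^\tau.
\end{equation}

\subsection{The Construction}
Let $A,B\subseteq\Z_{2q+2}$ have intersection $X_{3,c}$ and symmetric difference
$X_{1,c}=\{\alpha,\beta\}$. Subscripts $e$ and $o$ will indicate the even and the
odd elements of a set. In this section, with $y$ ranging over $\F_{q^2}^\ast$, we
put
\begin{align*}
D_0&=\{(0,y)\,|\,\rho(y)=(-1)^\tau\},\\
D_1&=\{(y,0)\,|\,\rho(y)=1\},\\
D_2&=\{(xy,xy^{-1}\omega^j)\,|\,x\in\F_q^\ast,\ \rho(y)=1,\ j\in A\},\\
D_3&=\{(xy,xy^{-1}\omega^j)\,|\,x\in\F_q^\ast,\ \rho(y)=-1,\ j\in B\}.
\end{align*}
We can now state the main theorem of Momihara and Xiang.

\begin{theorem}[{\cite[Theorem~4.1]{MX}}]\label{thm:main}\leavevmode
\begin{itemize}
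\item[(1)] The set $E_0=D_0\cup D_2\cup D_3$ is of type Q whenever
$|A|=|B|=\frac{q+1}{2}$ and $|A_e|+|B_o|=|A_o|+|B_e|-2(-1)^{(q-1)/2}$.
\item[(2)] The set $E_1=D_1\cup D_2\cup D_3$ is of type Q whenever
$|A|=\frac{q+3}{2}$, $|B|=\frac{q-1}{2}$ and $|A_e|+|B_o|=|A_o|+|B_e|$.
\end{itemize}
\end{theorem}

We will show that both sets are images of a set $C_0$ from
Section~\ref{sec:Chen} under the involution
\[
\Phi:(u,v)\mapsto(u^q,v).
\]
This map is $\F_q$-linear, so it takes sets of type Q to sets of type Q and
spreads to spreads. Let $\sigma_0=1$ if $\beta\in A$ and $\sigma_0=-1$ if
$\beta\in B$, and define $\sigma_1$ in the same way from $\alpha$. As data (a)
and (b), take
\[
d=\rho,\qquad \gamma=\omega^c,\qquad f_i=\eta\ \text{ on }\F_q^\ast,\qquad
f_i(0)=\sigma_i.
\]
The sum of $f_i$ is indeed $\sigma_i$. Put $h_i=g_i\circ\Phi$. For $u\neq0$ we
have $\Tr(\gamma^iv/u^q)=\Tr(\gamma^iuv)/u^{q+1}$ and
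$\rho(u^q)=\rho(u)=\eta(u^{q+1})$. So \eqref{eq:g} becomes
\begin{equation}\label{eq:h}
h_i(u,v)=
\begin{cases}
\eta\big(\Tr(\gamma^iuv)\big),&\text{if $\Tr(\gamma^iuv)\neq0$,}\\
\sigma_i\,\rho(u),&\text{if $\Tr(\gamma^iuv)=0$ and $u\neq0$,}\\
(-1)^{i+\tau}\sigma_i\,\rho(v),&\text{if $u=0$.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:identify}
The set $\Phi(C_0)$ equals $D_0\cup D_2\cup D_3$ if
$(\sigma_0,\sigma_1)=(1,-1)$, and it equals $D_1\cup D_2\cup D_3$ if
$(\sigma_0,\sigma_1)=(1,1)$.
\end{lemma}

\begin{proof}
The set $\Phi(C_0)$ is defined by $h_0=h_1=1$. Suppose first that $uv\neq0$, and
write $uv=x^2\omega^j$ with $x\in\F_q^\ast$; this determines $j$ modulo $2q+2$.
Equivalently, $(u,v)=(xy,xy^{-1}\omega^j)$, where $y=u/x$ satisfies
$\rho(y)=\rho(u)$. By \eqref{eq:alphabeta} and \eqref{eq:h}, we have $h_0=h_1=1$
at $(u,v)$ exactly when
\[
j\in X_{3,c},\quad\text{or}\quad j=\beta\text{ and }\rho(y)=\sigma_0,
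\quad\text{or}\quad j=\alpha\text{ and }\rho(y)=\sigma_1.
\]
By the choice of $\sigma_0$ and $\sigma_1$, this says that
$(u,v)\in D_2\cup D_3$.

If $v=0$, the condition $h_0=h_1=1$ reads $\rho(u)=\sigma_0=\sigma_1$. If $u=0$,
it reads $(-1)^\tau\rho(v)=\sigma_0=-\sigma_1$. These vectors form $D_0$ when
$(\sigma_0,\sigma_1)=(1,-1)$, and $D_1$ when $(\sigma_0,\sigma_1)=(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $A$ and $B$ differ only in $\alpha$ and $\beta$, so
\eqref{eq:alphabeta} gives
\[
|A|-|B|=\sigma_0+\sigma_1,\qquad
|A_e|+|B_o|-|A_o|-|B_e|=(-1)^\tau(\sigma_0-\sigma_1).
\]
In case (1) the second quantity is $2(-1)^\tau$, so $(\sigma_0,\sigma_1)=(1,-1)$.
In case (2) the first quantity is $2$, so $(\sigma_0,\sigma_1)=(1,1)$. In either
case the set in question is $\Phi(C_0)$ by Lemma~\ref{lem:identify}, and it is of
type Q by Theorem~\ref{thm:general}.
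\end{proof}

The last result contains Theorem~\ref{thm:intro}.

\begin{corollary}[{\cite[Corollary~4.8]{MX}}]\label{cor:WX}
Let $W_0$ be the set $D_0\cup D_2\cup D_3$ formed from $c$,
$A=\{\beta\}\cup X_{3,c}$ and $B=\{\alpha\}\cup X_{3,c}$. Let $W_1$ be the set
$D_1\cup D_2\cup D_3$ formed from $c'=c+q+1$, $A'=X_{1,c'}\cup X_{3,c'}$ and
$B'=X_{3,c'}$. Let $W_2$ and $W_3$ be the images of $W_0$ and $W_1$ under
$(u,v)\mapsto(\omega u,\omega^qv)$. Then $(W_0,W_1,W_2,W_3)$ is a partition into
$T'$-invariant sets of type Q, adapted to the spread formed by $K_\infty$ and
the lines $\{(u,yu^q)\,|\,u\in\F_{q^2}\}$, $y\in\F_{q^2}$.
\end{corollary}

\begin{proof}
Let $h_i$ and $C_j$ be the functions and sets attached to $(c,A,B)$. Here
$(\sigma_0,\sigma_1)=(1,-1)$, so $W_0=\Phi(C_0)$ by Lemma~\ref{lem:identify}.
Passing to $(c',A',B')$ changes $(\sigma_0,\sigma_1)$ to $(1,1)$ and multiplies
$\gamma$ by a nonsquare of $\F_q$. By \eqref{eq:h}, this replaces $(h_0,h_1)$ by
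$(h_0,-h_1)$, so the same lemma gives $W_1=\Phi(C_1)$.

The map $(u,v)\mapsto(\omega u,\omega^qv)$ negates $\rho(u)$ and $\rho(v)$, and
multiplies $uv$ by a nonsquare of $\F_q$. It therefore negates $h_0$ and $h_1$,
so $W_2=\Phi(C_2)$ and $W_3=\Phi(C_3)$. The spread in the statement is
$\Phi(\cK)$, so Theorem~\ref{thm:general} gives everything except the invariance.
Finally, $T'$ preserves $uv$, $\rho(u)$ and $\rho(v)$, and hence $h_0$ and $h_1$.
\end{proof}

\begin{remark}
Chen's original sets, as presented in \cite[Section~2.2]{MX}, are the case
$d=\rho$, $\gamma=\omega^{-1}$, $f_1=-f_0$ of Theorem~\ref{thm:general}, where
$f_0=\eta$ on $\F_q^\ast$ and $f_0(0)=-1$. They are invariant under
$\Phi T'\Phi:(x,y)\mapsto(\omega^{2q}x,\omega^{-2}y)$, which preserves $\rho(x)$
and $\rho(y)$ and multiplies $y/x$ by a square of $\F_q$. So the images of Chen's
sets under $\Phi$ already have the properties in Theorem~\ref{thm:intro}.
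\end{remark}

\end{document}
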